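\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\eps{{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\title[A real-variable proof of weakly collisional Landau damping]
{A real-variable proof of linear Landau damping in a weakly collisional regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tristani's theorem on Landau damping
for the linearized Vlasov-Poisson equation with weak linear Boltzmann or
Fokker-Planck collisions. The two operators are treated together and no complex
analysis is used. One inequality along the characteristics controls the effect
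of the collisions, and the equation for the density is solved by Plancherel's
theorem and the method of continuity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Collisions between the particles of a hot plasma are rare, and one expects them
not to disturb the Landau damping predicted by the Vlasov-Poisson equation.
Tristani~\cite{T} proved this for the equation linearized around a Maxwellian:
for Sobolev data, the density decays at a polynomial rate, uniformly with respect
to a small collision frequency~$\eps$. The purpose of this paper is to prove her
theorem by elementary means.

\subsection{The model}
Let $\T^d:=\R^d/(2\pi\Z)^d$ and $M(v):=(2\pi)^{-d/2}e^{-|v|^2/2}$. The
perturbation $h=h(t,x,v)$, with $(x,v)\in\T^d\times\R^d$, solves
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_t h+v\cdot\nabla_x h+F\cdot\nabla_v M=\eps\,\CC(h),\\
&F=e_0\,\nabla_x\Delta_x^{-1}\rho,\qquad \rho=\int_{\R^d}h\,dv,\\
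&h(0,\cdot)=h_{in},\qquad \int_{\T^d\times\R^d}h_{in}\,dx\,dv=0.
\end{aligned}
\right.
\end{equation}
The constant $e_0>0$ is arbitrary, and $\CC$ is the linear Boltzmann operator or
the Fokker-Planck operator:
\begin{equation}\label{eq:C}
\CC(h)=\rho\,M-h\qquad\text{or}\qquad
\CC(h)=\Delta_v h+\operatorname{div}_v(vh).
\end{equation}
We fix $\ell>d/2$, write $\la v\ra:=(1+|v|^2)^{1/2}$, and measure the data in the
norm
$$
\|f\|_{L^2_x\HH^n_v}^2:=\sum_{|\alpha|\le n}\int_{\T^d\times\R^d}
\la v\ra^{2\ell}\,|\partial_v^\alpha f|^2\,dx\,dv .
$$
A solution means a distributional solution in $C([0,\infty);L^2_x\HH^0_v)$.

\subsection{Main results and known results}

\subsubsection*{Main results and comments}
The statement to be proved is \cite[Theorem~1.1]{T}.

\begin{theo}\label{theo:main}
Let $n\ge3$ be an integer, let $h_{in}\in L^2_x\HH^n_v$ have mean zero, and let
$\CC$ be either operator in~\eqref{eq:C}. There are $\eps_0,\lambda_0>0$ such
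that, for all $\eps\in[0,\eps_0]$, $t\ge0$, $k\in\Z^d\setminus\{0\}$ and
$\xi\in\R^d$, the solution of~\eqref{eq:main} obeys
$$
\|\rho(t,\cdot)\|_{L^2_x}\le\frac{C_0}{\la t\ra^{n}},\qquad
|\widehat h(t,0,\xi)|\le C_0\,e^{-\eps\lambda_0t},\qquad
|\widehat h(t,k,\xi)|\le C_0\,\frac{\la\xi\ra^{n-2}}{\la t\ra^{n-2}},
$$
where $C_0=C\,\|h_{in}\|_{L^2_x\HH^n_v}$ and $C$ depends only on $d,\ell,n,e_0$.
\end{theo}

\begin{rem}
The proof gives somewhat more, see Theorem~\ref{theo:precise}. It allows $n=2$,
and the exponent $n-2$ can be raised to $n$. The nonzero modes also gain a factor
$e^{-\eps t}$ for linear Boltzmann collisions and $e^{-\eps^{1/3}t/2}$ for
Fokker-Planck collisions. In particular, we recover the factor $e^{-\eps t}$ of
\cite[Theorem~3.1]{T}.
\end{rem}

\subsubsection*{Strategy of the proof}
As usual, the method of characteristics in Fourier variables gives a Volterra
equation $\widehat\rho=S+K*\widehat\rho$ for each spatial mode. Two observations
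make its analysis short.

First, the equation of the characteristics, integrated once, shows that for large
$|k|t$ either the velocity frequency or the accumulated dissipation is large
(Lemma~\ref{lem:char}). This one inequality bounds the source, the kernel and the
distribution function. For the nonzero modes, we never compute the dissipation
and never separate the regimes $t\lesssim1/\eps$ and $t\gtrsim1/\eps$.

Second, we check the Penrose condition on \emph{real} frequencies only, but for
all the kernels $\theta K$ with $0\le\theta\le1$. At $\eps=0$ this amounts to one
Gaussian integral (Lemma~\ref{lem:penrose}). Plancherel's theorem then bounds the
operators $I-\theta K*$ from below on $L^2(\R_+)$, so that invertibility passes
from $\theta=0$ to $\theta=1$ (Lemma~\ref{lem:cont}). The condition survives small
perturbations of $K$ in $L^1$. Weak collisions are such a perturbation, and so is
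a slowly growing exponential weight. Uniformity in $\eps$ and decay in time are
therefore obtained in the same step.

\subsubsection*{State of the art}
For $\eps=0$, the stability criterion is due to Penrose~\cite{P}. The Volterra
equation is studied by Mouhot and Villani~\cite{MV}, Bedrossian, Masmoudi and
Mouhot~\cite{BMM}, Faou and Rousset~\cite{FR}, and, through its resolvent, by
Grenier, Nguyen and Rodnianski~\cite{GNR}. These works use the Laplace transform
of the kernel at complex frequencies. To avoid that machinery, the recent
formalization of Landau damping by Bedrossian~\cite{B26} is restricted to small
backgrounds.

For $\eps>0$, the proof in~\cite{T} handles the two operators separately. It
quotes the collisionless Penrose bound in a half-plane, the Volterra estimate
of~\cite{FR} and the Fokker-Planck decay estimate of Gualdani, Mischler and
Mouhot~\cite{GMM}, and it compares the Fokker-Planck kernel with the collisionless
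one through six integrals. Bedrossian~\cite{B17} obtained the enhanced rate
$\eps^{1/3}$ together with a nonlinear theorem. Chaturvedi, Luk and
Nguyen~\cite{CLN} treated the Landau operator, using the convergence of the
kernels in $L^1$. Zhao and Zi~\cite{ZZ} replace the Volterra equation by a wave
operator, whose invertibility again comes from the half-plane condition.

The argument closest to ours is that of Luo~\cite[Section~2.1]{L}, for
Fokker-Planck collisions. Luo compares the kernels by dominated convergence for
finitely many $k$ and by smallness for the others, and we do the same. That
argument also needs the collisionless bound in a half-plane, an estimate of the
dissipation from~\cite{B17}, bounds on two derivatives of the kernel, and Laplace
inversion on a shifted line. We need none of these. The resolvent bound we obtain
is integral rather than pointwise, which is enough here.

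Our tools are classical. For the method of continuity, see
\cite[Theorem~5.2]{GT}; a homotopy in the gain of a feedback loop is a standard
device in control theory, see Megretski and Rantzer~\cite{MR}. Plancherel's
theorem with exponential weights appears in \cite[Lemma~3.6]{MV}, along with a
continuity argument in the exponent of the weight rather than in the coupling.
Our treatment of the mode $k=0$ is the one familiar from Fourier-based
metrics~\cite{GTW}. The references above are given for credit only: the proof
uses no result from them.

\subsection{Notations and tools}

\subsubsection*{Fourier transform}
Normalizations only affect the constants, and we take
$$
\widehat f(k,\xi):=\int_{\T^d\times\R^d}f(x,v)\,e^{-ik\cdot x-i\xi\cdot v}\,dx\,dv,
\qquad
\widehat\rho(t,k):=\int_{\T^d}\rho(t,x)\,e^{-ik\cdot x}\,dx .
$$
Thus $\widehat\rho(t,k)=\widehat h(t,k,0)$, and the transform of $M$ in $v$ is
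$e^{-|\xi|^2/2}$. Since $\ell>d/2$, the function $\widehat h$ is continuous in
$(t,\xi)$. Functions of time are extended by zero to $t<0$, so that
$$
(f*g)(t)=\int_0^tf(s)\,g(t-s)\,ds,\qquad
\widetilde f(\tau):=\int_0^\infty f(t)\,e^{-it\tau}\,dt\quad(\tau\in\R).
$$

\subsubsection*{Notation}
We set $\lambda_0:=\min\{1,\tfrac12(\ell-d/2)\}$ and
$$
N_k:=\sup_{\xi\in\R^d}\la\xi\ra^n\,|\widehat{h_{in}}(k,\xi)| .
$$
The letter $C$ denotes constants that depend only on $d,\ell,n,e_0$.

\subsubsection*{Elementary lemma}
All we need to know about the initial datum is the following.

\begin{lem}\label{lem:data}
If $h_{in}\in L^2_x\HH^n_v$ has mean zero, then
$$
\sum_{k\in\Z^d}N_k^2\le C\,\|h_{in}\|_{L^2_x\HH^n_v}^2
\qquad\text{and}\qquad
|\widehat{h_{in}}(0,\xi)|\le C\,|\xi|^{\lambda_0}\,\|h_{in}\|_{L^2_x\HH^n_v}.
$$
\end{lem}

\begin{proof}
Let $h_k(v):=\int_{\T^d}h_{in}\,e^{-ik\cdot x}\,dx$. By the Cauchy-Schwarz
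inequality,
$$
N_k\le C\sum_{|\alpha|\le n}\|\partial_v^\alpha h_k\|_{L^1_v}
\le C\sum_{|\alpha|\le n}\|\la v\ra^\ell\partial_v^\alpha h_k\|_{L^2_v},
$$
and Parseval's identity in $x$ gives the first bound. For the second, write
$\widehat{h_{in}}(0,\xi)=\int(e^{-i\xi\cdot v}-1)\,h_0(v)\,dv$. Then use
$|e^{-i\xi\cdot v}-1|\le2|\xi|^{\lambda_0}|v|^{\lambda_0}$ and
$\la v\ra^{\lambda_0-\ell}\in L^2(\R^d)$.
\end{proof}

\subsection{Outline of the paper}
Section~\ref{sec:proof} contains the whole proof. We study the characteristics in
Subsection~\ref{subsec:char} and the Volterra equation in
Subsection~\ref{subsec:penrose}. The decay estimates follow in
Subsection~\ref{subsec:end}.

\section{Linear Boltzmann and Fokker-Planck type collisions}\label{sec:proof}

We cover both operators by writing
$$
\eps\,\CC(h)=a\,(\rho\,M-h)+b\,\big(\Delta_vh+\operatorname{div}_v(vh)\big),
\qquad (a,b)=(\eps,0)\ \text{ or }\ (0,\eps),
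$$
and we set $\mu:=a+b^{1/3}/2$. Note that $\mu\ge\eps$ when $\eps\le1/4$.

\begin{theo}\label{theo:precise}
Let $n\ge2$ be an integer and let $h_{in}\in L^2_x\HH^n_v$ have mean zero. There
is $\eps_0\in(0,1/4]$, depending only on $d$ and $e_0$, such that for all
$\eps\in[0,\eps_0]$, $t\ge0$, $k\ne0$, $\xi\in\R^d$ and $m\in[0,n]$,
\begin{align}
|\widehat\rho(t,k)|&\le C\,N_k\,e^{-\mu t}\,\la kt\ra^{-n},\label{eq:rho}\\
|\widehat h(t,k,\xi)|&\le C\,N_k\,e^{-\mu t}\,\la\xi\ra^m\,\la kt\ra^{-m}.
\label{eq:h}
\end{align}
Moreover, for every $\eps\ge0$,
\begin{equation}\label{eq:zero}
\widehat\rho(t,0)=0,\qquad
|\widehat h(t,0,\xi)|\le C\,e^{-(a+\lambda_0b)t}\,\|h_{in}\|_{L^2_x\HH^n_v}.
\end{equation}
\end{theo}

This implies Theorem~\ref{theo:main}. Indeed, by Lemma~\ref{lem:data} we may sum
the squares of~\eqref{eq:rho} over $k$, which gives the bound on
$\|\rho\|_{L^2_x}$. The other two bounds are~\eqref{eq:zero}, since
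$a+\lambda_0b\ge\lambda_0\eps$, and~\eqref{eq:h} with $m=n-2$.

\subsection{The characteristics}\label{subsec:char}
In Fourier variables, \eqref{eq:main} becomes
$$
\partial_t\widehat h-(k-b\,\xi)\cdot\nabla_\xi\widehat h
+(a+b\,|\xi|^2)\,\widehat h=q_k(\xi)\,\widehat\rho(t,k),
$$
with
$$
q_k(\xi):=\Big(a-e_0\,\frac{k\cdot\xi}{|k|^2}\Big)e^{-|\xi|^2/2}\quad(k\ne0),
\qquad q_0(\xi):=a\,e^{-|\xi|^2/2}.
$$
Given $(k,\xi)$, define $\eta$, $\Phi$ and $A$ by
$$
\eta'=k-b\,\eta,\quad\eta(0)=\xi,\qquad
\Phi(t):=b\int_0^t|\eta(s)|^2\,ds,\qquad A(t):=e^{-at-\Phi(t)}.
$$
The equation says that the function $s\mapsto A(s)\,\widehat h(t-s,k,\eta(s))$ has
derivative $-A(s)\,q_k(\eta(s))\,\widehat\rho(t-s,k)$. This holds in the sense of
distributions, and both functions are continuous, so we may integrate:
\begin{equation}\label{eq:duhamel}
\widehat h(t,k,\xi)=A(t)\,\widehat{h_{in}}(k,\eta(t))
+\int_0^tA(s)\,q_k(\eta(s))\,\widehat\rho(t-s,k)\,ds .
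\end{equation}

\begin{lem}\label{lem:char}
For $k\ne0$, $\eps\le1/4$, $t\ge0$ and $m\in[0,n]$, we have
\begin{gather}
|k|\,t\le2|\xi|+2|\eta(t)|+\Phi(t),\label{eq:key}\\
A(t)\,\la\eta(t)\ra^{-m}\le C\,e^{-\mu t}\,\la\xi\ra^m\,\la kt\ra^{-m}.
\label{eq:free}
\end{gather}
\end{lem}

\begin{proof}
Integrating the equation of $\eta$ gives
$kt=\eta(t)-\xi+b\int_0^t\eta(s)\,ds$. Since
$2b|\eta|\le b+b|\eta|^2\le|k|+b|\eta|^2$, we obtain
$2|k|t\le2|\eta(t)|+2|\xi|+|k|t+\Phi(t)$, which is~\eqref{eq:key}.

It follows that $\la kt\ra\le C\la\xi\ra\la\eta(t)\ra(1+\Phi(t))$, and hence
$$
e^{-\Phi(t)/2}\,\la\eta(t)\ra^{-m}\le C\,\la\xi\ra^m\,\la kt\ra^{-m}.
$$
This proves~\eqref{eq:free} without the factor $e^{-\mu t}$, which is all that
Theorem~\ref{theo:main} requires. To gain that factor, it suffices to show that
$\Phi(t)\ge b^{1/3}t-4$. We may assume $b>0$; let $r:=b^{-1/3}$. As
$\eta'(s)=e^{-bs}\eta'(0)$, the point $\eta$ moves in one direction along a
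straight line. In the ball $|\eta|\le r$, its speed is at least $1-br\ge1/2$. It
therefore spends a time at most $4r$ in this ball, and
$\Phi(t)\ge br^2(t-4r)=b^{1/3}t-4$.
\end{proof}

\subsection{The Penrose criterion}\label{subsec:penrose}
Let $k\ne0$ and $\eps\le1/4$. For $\xi=0$ we have $\eta(t)=k\int_0^te^{-bs}\,ds$,
and~\eqref{eq:duhamel} is the Volterra equation
\begin{equation}\label{eq:volterra}
\widehat\rho=S+K_{\eps,k}*\widehat\rho,\qquad
S(t):=A(t)\,\widehat{h_{in}}(k,\eta(t)),\quad
K_{\eps,k}(t):=A(t)\,q_k(\eta(t)).
\end{equation}
Since $|q_k(\eta)|\le(1+e_0|\eta|)\,e^{-|\eta|^2/2}\le Ce^{-2|\eta|}$,
inequality~\eqref{eq:key} yields
\begin{equation}\label{eq:K}
|K_{\eps,k}(t)|\le C\,e^{-\Phi(t)-2|\eta(t)|}\le C\,e^{-|k|t}.
\end{equation}
We use the Penrose criterion in the following form, for a kernel
$J\in L^1(\R_+)$ and a number $\kappa>0$:
\begin{equation}\label{eq:H}
\forall\,\theta\in[0,1],\quad\forall\,\tau\in\R,\qquad
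|1-\theta\,\widetilde J(\tau)|\ge\kappa.\tag{H}
\end{equation}

\begin{lem}\label{lem:penrose}
There are $\kappa>0$ and $\delta,\eps_0\in(0,1/4]$, depending only on $d$ and
$e_0$, such that $J_{\eps,k}(t):=e^{2\delta|k|t}K_{\eps,k}(t)$
satisfies~\eqref{eq:H} for all $k\ne0$ and $\eps\in[0,\eps_0]$.
\end{lem}

\begin{proof}
We have $K_{0,k}(t)=-e_0\,t\,e^{-|k|^2t^2/2}$, so that
$$
1-\theta\,\widetilde{K_{0,k}}(\tau)=1+\beta\,L(\tau/|k|),\qquad
L(\omega):=\int_0^\infty t\,e^{-t^2/2}\,e^{-i\omega t}\,dt,
$$
with $\beta=\theta e_0/|k|^2\in[0,e_0]$. Now $L(0)=1$, and an integration by parts
gives
$$
\operatorname{Im}L(\omega)=-\omega\int_0^\infty e^{-t^2/2}\cos(\omega t)\,dt
=-\sqrt{\pi/2}\;\omega\,e^{-\omega^2/2}.
$$
Thus $1+\beta L(\omega)$ is real only if $\beta=0$ or $\omega=0$, and it then
equals $1+\beta$. This continuous function has therefore no zero on
$[0,e_0]\times\R$. By the Riemann-Lebesgue lemma, it tends to $1$ as
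$|\omega|\to\infty$, uniformly in $\beta$. Its modulus is consequently bounded
below by some $2\kappa>0$.

It remains to arrange that $\|J_{\eps,k}-K_{0,k}\|_{L^1}\le\kappa$ for all
$k\ne0$. For $\eps,\delta\le1/4$, estimate~\eqref{eq:K} gives
$|J_{\eps,k}-K_{0,k}|\le Ce^{-|k|t/2}$, which settles all $k$ with
$|k|\ge2C/\kappa$. For each of the finitely many other $k$, the difference tends
to $0$ pointwise as $(\eps,\delta)\to(0,0)$, hence in $L^1$ by dominated
convergence. So any sufficiently small $\delta$ and $\eps_0$ will do.
\end{proof}

\begin{lem}\label{lem:cont}
Let $J\in L^1(\R_+)$ satisfy~\eqref{eq:H}. For every $f\in L^2(\R_+)$, the
equation $u=f+J*u$ has a solution with
$\|u\|_{L^2(\R_+)}\le\kappa^{-1}\|f\|_{L^2(\R_+)}$.
\end{lem}

\begin{proof}
Consider the bounded operators $T_\theta u:=u-\theta\,J*u$ on $L^2(\R_+)$. For
$u\in L^2(\R_+)$ extended by zero, the convolution $J*u$ on the whole line
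vanishes for $t<0$. Plancherel's theorem and~\eqref{eq:H} thus give
$$
\|T_\theta u\|_{L^2(\R_+)}\ge\kappa\,\|u\|_{L^2(\R_+)},\qquad\theta\in[0,1].
$$
Hence, if $T_\theta$ is invertible, then $\|T_\theta^{-1}\|\le\kappa^{-1}$, and a
Neumann series inverts $T_{\theta'}$ whenever
$|\theta'-\theta|\,\|J\|_{L^1}<\kappa$. Starting from $T_0=I$, we reach $T_1$ in
finitely many steps. Take $u=T_1^{-1}f$.
\end{proof}

\begin{rem}
It would not be enough to assume~\eqref{eq:H} for $\theta=1$. For $J(t)=2e^{-t}$
one has $|1-\widetilde J|=1$ on $\R$, yet the solution of $u=J+J*u$ is $2e^t$.
\end{rem}

\subsection{Proof of Theorem~\ref{theo:precise}}\label{subsec:end}
We take $\kappa,\delta,\eps_0$ from Lemma~\ref{lem:penrose}, and decrease $\eps_0$
so that $\mu\le\delta/2$ for $\eps\le\eps_0$.

\begin{proof}[Proof of the estimate~\eqref{eq:rho}]
Write $K=K_{\eps,k}$ and $J=J_{\eps,k}$. By~\eqref{eq:K}, $\|J\|_{L^2}\le C$, so
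Lemma~\ref{lem:cont} provides $u$ with $u=J+J*u$ and $\|u\|_{L^2}\le C$. The
function $R(t):=e^{-2\delta|k|t}u(t)$ then satisfies $R=K+K*R$ and, by the
Cauchy-Schwarz inequality,
\begin{equation}\label{eq:R}
\int_0^\infty e^{\delta|k|t}\,|R(t)|\,dt\le C .
\end{equation}
From~\eqref{eq:volterra} we get $R*S=(R-R*K)*\widehat\rho=K*\widehat\rho$, that
is,
$$
\widehat\rho=S+R*S .
$$
The weight $w(t):=e^{\mu t}\la kt\ra^n$ satisfies $w(t)\le Cw(s)\,w(t-s)$ and
$w(s)\le Ce^{\delta|k|s}$. Moreover $w|S|\le CN_k$, by~\eqref{eq:free} with
$\xi=0$ and $m=n$. Using~\eqref{eq:R}, we conclude that
\[
w(t)\,|\widehat\rho(t,k)|\le C\,N_k\Big(1+\int_0^tw(s)\,|R(s)|\,ds\Big)
\le C\,N_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the estimate~\eqref{eq:h}]
We have $|\widehat{h_{in}}(k,\eta)|\le N_k\la\eta\ra^{-m}$ and
$|q_k(\eta)|\le C\la\eta\ra^{-m}$. Inserting~\eqref{eq:free} and~\eqref{eq:rho}
in~\eqref{eq:duhamel}, we find
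$$
|\widehat h(t,k,\xi)|\le C\,N_k\,e^{-\mu t}\,\la\xi\ra^m
\Big(\la kt\ra^{-m}+\int_0^t\la ks\ra^{-m}\,\la k(t-s)\ra^{-n}\,ds\Big).
$$
Let $\sigma:=\min(s,t-s)$. Because $m\le n$ and $t-\sigma\ge t/2$, the integrand
is at most
$$
\la k(t-\sigma)\ra^{-m}\,\la k\sigma\ra^{-n}
\le C\,\la kt\ra^{-m}\,\la\sigma\ra^{-n}.
$$
As $n\ge2$, the integral is at most $C\la kt\ra^{-m}$.
\end{proof}

\begin{proof}[Proof of the estimate~\eqref{eq:zero}]
For $k=0$ and $\xi=0$, formula~\eqref{eq:duhamel} reads
$\widehat\rho(t,0)=a\int_0^te^{-as}\,\widehat\rho(t-s,0)\,ds$, so
$\widehat\rho(t,0)=0$ by Gr\"onwall's lemma. For $k=0$ and any $\xi$, the same
formula now reduces to
$$
\widehat h(t,0,\xi)=e^{-at}\,\exp\Big(-\frac{1-e^{-2bt}}2\,|\xi|^2\Big)\,
\widehat{h_{in}}(0,e^{-bt}\xi).
$$
If $bt\le1$, its modulus is at most
$N_0\,e^{-at}\le e\,N_0\,e^{-(a+\lambda_0b)t}$. If $bt\ge1$,
Lemma~\ref{lem:data} bounds it by
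$$
C\,e^{-(a+\lambda_0b)t}\,|\xi|^{\lambda_0}\,e^{-|\xi|^2/4}\,
\|h_{in}\|_{L^2_x\HH^n_v}.
$$
Since $N_0\le C\|h_{in}\|_{L^2_x\HH^n_v}$ and $|\xi|^{\lambda_0}e^{-|\xi|^2/4}$ is
bounded, \eqref{eq:zero} holds in both cases.
\end{proof}

\end{document}
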